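\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pot}{\varsigma_{\mathbf{i},i}}
\newcommand{\low}{v_{\mathrm{low}}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Multiplicity-free potentials and facets]{Multiplicity-free potential functions and the facets of string cones}
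\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the string cone inequalities given by the potential function are non-redundant if and only if this function is multiplicity-free, as conjectured by Koshevoy and Schumann. The result holds for every simple Lie algebra and every reduced word. In simply laced types both properties are equivalent to the absence of one configuration of type $D_4$ in the convex order. For words adapted to a Dynkin quiver we also show that the facets correspond exactly to the monomials with coefficient one.
\end{abstract}

\keywords{String Cones; Canonical Bases; Convex Orders; Quiver Grassmannians}

\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra with simple roots $\alpha_i$, $i\in I$, and let $\ii$ be a reduced word for the longest element $w_0$ of its Weyl group. The string cone $\mathcal C_\ii$ is a polyhedral cone whose lattice points parametrize a canonical basis (\cite{BZ,Lit}). Berenstein and Zelevinsky \cite{BZ} gave defining inequalities for it. They are encoded by Laurent polynomials $\pot$, $i\in I$, with one inequality for each monomial. For simply laced $\g$ these polynomials are the summands of the Gross--Hacking--Keel--Kontsevich potential, written in string coordinates (\cite{GKS}).

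We ask when all of these inequalities define facets. In type $A$ they always do (\cite{CKLP}). Koshevoy and Schumann call $\pot$ \emph{multiplicity-free} if all its exponents lie in $\{-1,0,1\}$. Their main theorem \cite[Theorem 1]{KS} states that this condition is sufficient, and \cite[Conjecture 1]{KS} predicts that it is necessary. We prove the conjecture, remove the assumption that $\g$ is simply laced, and determine in simply laced types for which words the condition holds. We write $<_\ii$ for the convex order attached to $\ii$ and put $\alpha_{i^*}=-w_0\alpha_i$.

\begin{introthm}[Theorems \ref{main} and \ref{pattern}]
For every $\g$, $\ii$ and $i\in I$ the following are equivalent.
\begin{enumerate}
\item[(a)] None of the inequalities given by $\pot$ is redundant.
\item[(b)] $\pot$ is multiplicity-free.
\item[(c)] Every monomial of $\pot$ has coefficient $1$.
\end{enumerate}
If $\g$ is simply laced, they are also equivalent to the following.
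\begin{enumerate}
\item[(d)] There are no pairwise orthogonal positive roots $\eta_1,\eta_2,\eta_3$ such that $\alpha_{i^*}+\eta_p$ is a root and $\alpha_{i^*}+\eta_p<_\ii\eta_q$ for all $p,q\in\{1,2,3\}$.
\end{enumerate}
\end{introthm}

The implication from (b) to (a) also needs a new argument. The proof in \cite[Section 5]{KS} uses that the potential is square-free in the cluster coordinates and treats this as equivalent to (b). Example \ref{twonotions} shows that it is strictly stronger.

Condition (d) can be tested without computing $\pot$. It shows that the minuscule nodes are the only ones for which no word produces a redundancy (Corollary \ref{minuscule}). It also gives a class of words without any redundancy which contains Littelmann's nice words and is non-empty in type $E_8$ (Corollary \ref{chains}).

When redundancies occur, \cite[Conjecture 2]{KS} predicts that they come exactly from the monomials with coefficient greater than $1$. We prove this for the words adapted to a quiver of type $A$, $D$ or $E$, together with a test that uses only the exponents. Let $M_1,\dots,M_N$ be the indecomposable representations of the quiver, ordered by $\ii$.

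\begin{introthm}[Theorem \ref{adapted}]
Let $\ii$ be adapted to a Dynkin quiver. A monomial $x^d$ of $\pot$ defines a facet of $\mathcal C_\ii$ if and only if its coefficient is $1$, and this holds if and only if
$$\sum_{k,l}d_kd_l\dim\Hom(M_k,M_l)=1.$$
\end{introthm}

We do not settle \cite[Conjecture 2]{KS} for arbitrary words. For these we prove only its global form, the equivalence of (a) and (c). One half of that conjecture is known: the potential is a sum of $F$-polynomials without their constant terms (Labardini-Fragoso and de Laporte \cite{LL}), and Fei \cite{F} showed that the vertices of the Newton polytope of an $F$-polynomial have coefficient $1$. Fei proved the converse for rigid representations of acyclic quivers and conjectured it for all cluster monomials. The seeds relevant here usually have oriented cycles, also for adapted words. Li and Pan \cite{LP} state Fei's conjecture as a theorem, which by \cite[Section 7]{KS} would give \cite[Conjecture 2]{KS}. We have not verified their argument and do not use it. Further closely related work includes the algorithm of \cite{KKN} for the monomials of $\pot$ in classical types, and the papers of Reineke \cite{R} and Zelikson \cite{Z} on adapted words under a homological restriction on the quiver.

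Our main tool is a linear relation between the coefficients of $\pot$ (Proposition \ref{relation}). It shows that an exponent of absolute value at least $2$ forces a row of binomial coefficients. For the converse we attach a linear form on $U(\n)$ to each position of $\ii$. In the multiplicity-free case this form is supported on a single commutation class of words, like the character of a homogeneous module of Kleshchev and Ram \cite{KR}. Whether this happens can be decided on quadratic elements of $U(\n)$, which leads to (d).

Section 1 fixes notation. Section 2 introduces the inequalities and states the criteria for non-redundancy. Section 3 contains the relation between the coefficients, and the criteria are proved in Sections 4 and 5. Section 6 gives multiplicity-free examples. Section 7 treats adapted words.

\section{Background}

\subsection{Notation}
Let $\g=\n^-\oplus\mathfrak h\oplus\n$ be a simple complex Lie algebra with Chevalley generators $e_j,f_j$, simple roots $\alpha_j$ and fundamental weights $\omega_j$, where $j\in I$. Put $c_{j,l}=\alpha_l(\alpha_j^\vee)$. We write $\Delta^+$ for the set of positive roots and fix a root vector $e_\eta$ for each $\eta\in\Delta^+$. If $\g$ is simply laced, we normalize the invariant form so that $(\eta,\eta)=2$ for all roots. Divided powers are written $e_j^{(n)}$ and $f_j^{(n)}$, and are zero for $n<0$.

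The simple module $V(\lambda)$ carries a non-degenerate symmetric form with $\langle e_jv,v'\rangle=\langle v,f_jv'\rangle$. For an extremal weight $\xi$ we denote by $v_\xi$ a non-zero vector of weight $\xi$. If $\xi^-$ is the lower and $\xi^+$ the higher of the weights $\xi$ and $s_j\xi$, then
\begin{equation}\label{demazure}
\C[f_j]\,U(\n)v_\xi=U(\n)v_{\xi^-},\qquad \C[e_j]\,U(\n^-)v_\xi=U(\n^-)v_{\xi^+}.
\end{equation}
Indeed, by the PBW theorem both sides of each equation are the module generated by $v_\xi$ under a minimal parabolic subalgebra.

\subsection{Reduced words and convex orders}
Fix a reduced word $\ii=(i_1,\dots,i_N)$ for $w_0$. Put $w_{(k)}=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{(k-1)}\alpha_{i_k}$. The order $\beta_1<_\ii\dots<_\ii\beta_N$ on $\Delta^+$ is \emph{convex}: a root which is the sum of two positive roots lies between them. Moreover,
\begin{equation}\label{inversions}
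w_{(k)}^{-1}\beta_l\text{ is negative}\iff l\le k.
\end{equation}
We denote by $k^+$ and $k^-$ the next and the previous position carrying the letter $i_k$, with the values $N+1$ and $0$ if there is none. The standard basis of $\Z^N$ is $\epsilon_1,\dots,\epsilon_N$.

\section{String cones}

\subsection{Trails}\label{sectrails}
Let $\lambda$ be a dominant weight. For $a\in\Z^N$ we put
\begin{gather*}
\gamma_k(a)=\lambda-\sum_{l\le k}a_l\alpha_{i_l},\qquad d_k(a)=\gamma_{k-1}(a)(\alpha_{i_k}^\vee)-a_k,\\
v_k(a)=f_{i_k}^{(a_k)}\cdots f_{i_1}^{(a_1)}v_\lambda .
\end{gather*}
The map $a\mapsto d(a)$ is an affine bijection of $\Z^N$. If $i_k=i_l$, then
\begin{equation}\label{shift}
d_l(a+\epsilon_k)-d_l(a)=\begin{cases}0&\text{if }l<k,\\-1&\text{if }l=k,\\-2&\text{if }l>k.\end{cases}
\end{equation}
Define $a^\circ$ by $d(a^\circ)=0$. Then $v_k(a^\circ)$ is a non-zero vector of the extremal weight $\mu_k=w_{(k)}^{-1}\lambda$. In particular $\low=v_N(a^\circ)$ is a lowest weight vector.

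The last part of the next lemma is a weak form of Littelmann's monomial basis \cite{Lit}.

\begin{lemma}\label{span}
\begin{enumerate}
\item The vectors $v_k(a)$, $a\in\Z^N$, span $U(\n)v_{\mu_k}$.
\item If $v_N(a)$ is non-zero of weight $w_0\lambda$, then $a=a^\circ$.
\item The vectors $v_k(a)$ with $d_l(a)\ge0$ for all $l\le k$ already span $U(\n)v_{\mu_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{demazure}. In (2), the vector $v_k(a)\in U(\n)v_{\mu_k}$ pairs non-trivially with $e_{i_{k+1}}^{(a_{k+1})}\cdots e_{i_N}^{(a_N)}\low$, which lies in $U(\n^-)v_{\mu_k}$ by \eqref{demazure}. Hence $\gamma_k(a)=\mu_k$ for all $k$.

For (3), suppose that $v_k(a)\neq0$ and $d_l(a)<0$ for some $l\le k$. Put $j=i_l$ and $v=v_{l-1}(a)$. The operator $f_je_j$ is semisimple and has the same kernel as $e_j$. Hence
$$v=v_0+\sum_{r\ge1}z_rf_j^re_j^rv$$
with $z_r\in\C$ and $e_jv_0=0$. The inequality $d_l(a)<0$ gives $f_j^{(a_l)}v_0=0$. By (1), each $e_j^rv$ is a combination of vectors $v_{l-1}(b)$. So $v_k(a)$ is a combination of vectors $v_k(b)$ with $(b_k,\dots,b_1)$ lexicographically larger than $(a_k,\dots,a_1)$. Only finitely many such tuples give non-zero vectors, so the claim follows by induction.
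\end{proof}

From now on we fix $i\in I$ and put $\lambda=\omega_{i^*}$ and $\alpha=\alpha_{i^*}$. The extremal weight $w_0(\lambda-\alpha)=w_0\lambda+\alpha_i$ has the weight vector $e_i\low$.

\begin{definition}
If $\gamma_N(a)=w_0\lambda+\alpha_i$, define $m(a)$ by $v_N(a)=m(a)\,e_i\low$. Otherwise put $m(a)=0$. We call $a$ a \emph{trail} if $m(a)\ne0$, and we set
$$\pot=\sum_{a\in\Z^N}m(a)\,x^{d(a)}.$$
\end{definition}

The sequences $(\gamma_k(a))_k$ attached to trails are the $\ii$-trails from $\omega_{i^*}$ to $w_0s_{i^*}\omega_{i^*}$ of \cite{BZ}. Their coefficients are positive integers by \cite[Theorem 5.8]{BZ}.

Let $k_0$ be the position with $\beta_{k_0}=\alpha$. Put $\nu_k=\mu_k$ for $k<k_0$ and $\nu_k=w_{(k)}^{-1}(\lambda-\alpha)$ for $k\ge k_0$, and let
$$v'_k(a)=e_{i_{k+1}}^{(a_{k+1})}\cdots e_{i_N}^{(a_N)}v_{\nu_N}.$$
For each $k$, the vector $a$ is a trail if and only if $\langle v_k(a),v'_k(a)\rangle\neq0$.

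\begin{lemma}\label{cospan}
The vectors $v'_k(a)$ span $U(\n^-)v_{\nu_k}$. Every trail has $\gamma_k(a)=\mu_k$ for $k<k_0$, and $x_{k_0}$ is a monomial of $\pot$.
\end{lemma}

\begin{proof}
For $k\ne k_0$ we have $\nu_{k-1}=s_{i_k}\nu_k$, and $\nu_{k-1}(\alpha_{i_k}^\vee)$ is one of the non-negative numbers $\lambda(\beta_k^\vee)$ and $\lambda(s_{i^*}\beta_k^\vee)$. For $k=k_0$ we have $\nu_{k-1}=\nu_k$ and $\nu_k(\alpha_{i_k}^\vee)=1$. So $\nu_{k-1}$ is always the higher of $\nu_k$ and $s_{i_k}\nu_k$, and \eqref{demazure} gives the first claim. The second follows by comparing weights with Lemma \ref{span}(1). Finally, the weights $\nu_k$ themselves define a trail, and it has $d=\epsilon_{k_0}$.
\end{proof}

\begin{remark}\label{same}
For simply laced $\g$, our $\pot$ is the function studied in \cite{KS}. The latter is defined in \cite[Section 3.2]{GKS} by two properties: it equals $x_N$ if $i_N=i$, and it is invariant under the birational maps attached to braid moves. A $2$-term move swaps two coordinates. A $3$-term move replaces three consecutive coordinates by
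$$(x,x',x'')\mapsto\Big(\frac{x'x''}{xx''+x'},\ xx'',\ x+\frac{x'}{x''}\Big).$$
If $i_N=i$, then $k_0=N$ and Lemma \ref{cospan} shows that the only trail is $a^\circ-\epsilon_N$, so $\pot=x_N$. For the invariance put
\begin{equation}\label{tk}
t_k=x_k^{-1}\prod_{l>k}x_l^{-c_{i_l,i_k}},\qquad y=\exp(t_Nf_{i_N})\cdots\exp(t_1f_{i_1}).
\end{equation}
Then $x^{d(a)}=t^{a-a^\circ}$. By Lemma \ref{span}(2), the components of $yv_\lambda$ of weights $w_0\lambda$ and $w_0\lambda+\alpha_i$ are $t^{a^\circ}\low$ and $t^{a^\circ}\pot\,e_i\low$. So $\pot$ depends only on $y$. In the coordinates $t_k$ the $3$-term move becomes Lusztig's map
$$(t,t',t'')\mapsto\Big(\frac{t't''}{t+t''},\ t+t'',\ \frac{tt'}{t+t''}\Big),$$
which preserves $y$. So does the $2$-term move.
\end{remark}

\subsection{The inequalities}
We write $\mathcal C_\ii\subset\mathbb R^N$ for the string cone of the Langlands dual of $\g$. The dual is isomorphic to $\g$ in simply laced types. By \cite[Theorem 3.10]{BZ}, the cone $\mathcal C_\ii$ is the set of all $z\in\mathbb R^N$ satisfying
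\begin{equation}\label{ineq}
\sum_kd_kz_k\ge0\quad\text{for all monomials }x^d\text{ of }\varsigma_{\ii,j}\text{ and all }j\in I.
\end{equation}
We call a monomial \emph{redundant} if its inequality follows from the other inequalities in \eqref{ineq}. The next statement contains \cite[Proposition 1]{KS}.

\begin{proposition}\label{vertex}
Every monomial $x^d$ of $\pot$ satisfies $\sum_kd_k\beta_k=\alpha$. It is non-redundant if and only if $d$ is a vertex of the Newton polytope of $\pot$, and this holds if and only if it defines a facet of $\mathcal C_\ii$.
\end{proposition}

\begin{proof}
From $\gamma_k=s_{i_k}\gamma_{k-1}+d_k\alpha_{i_k}$ we get $w_{(k)}\gamma_k=w_{(k-1)}\gamma_{k-1}-d_k\beta_k$. Summing over $k$ gives the first claim.

By Farkas' lemma, $x^d$ is redundant if and only if $d$ is a non-negative combination of the other exponent vectors. Apply the linear map $d\mapsto\sum_kd_k\beta_k$ to such a combination. Since the simple roots are linearly independent, only monomials of $\pot$ occur in it, and its coefficients add up to $1$. This proves the first equivalence.

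All inequalities are strict at the point $z_k=\operatorname{ht}\beta_k$, and by the first claim no two of them are proportional. So the non-redundant ones correspond to the facets.
\end{proof}

\subsection{Criteria for non-redundancy}
The following theorems are proved in Sections \ref{secproof} and \ref{secpattern}.

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra. The following are equivalent.
\begin{enumerate}
\item[(a)] No monomial of $\pot$ is redundant.
\item[(b)] $\pot$ is multiplicity-free, that is, $|d_k(a)|\le1$ for all trails $a$ and all $k$.
\item[(c)] $m(a)=1$ for all trails $a$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\g$ be simply laced. A \emph{$D_4$-pattern at $\alpha$} is a triple of pairwise orthogonal positive roots $\eta_1,\eta_2,\eta_3$ such that
$$(\alpha,\eta_p)=-1\quad\text{and}\quad\alpha+\eta_p<_\ii\eta_q\qquad\text{for all }p,q\in\{1,2,3\}.$$
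\end{definition}

The roots $\alpha,\eta_1,\eta_2,\eta_3$ then form a base of a root subsystem of type $D_4$ with central node $\alpha$.

\begin{theorem}\label{pattern}
Let $\g$ be simply laced. The conditions of Theorem \ref{main} hold if and only if there is no $D_4$-pattern at $\alpha=\alpha_{i^*}$.
\end{theorem}

\section{Relations between the coefficients}

Commuting $e_j$ through the divided powers gives
\begin{equation}\label{commute}
e_jv_k(b)=\sum_{l\le k,\ i_l=j}d_l(b-\epsilon_l)\,v_k(b-\epsilon_l)\qquad(b\in\Z^N).
\end{equation}
Identities of this kind are used in Joseph's study of trails \cite{J}. The next proposition is an infinitesimal form of the linearity of the Berenstein--Kazhdan decoration \cite{BK} under the unipotent group. It plays the role that the screening operators \cite{FR} play for $q$-characters.

\begin{proposition}\label{relation}
For all $b\in\Z^N$ and $j\in I$ we have
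\begin{equation}\label{rel}
\sum_{l:\ i_l=j}d_l(b-\epsilon_l)\,m(b-\epsilon_l)=\begin{cases}1&\text{if }j=i\text{ and }d(b)=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Both sides vanish unless $\gamma_N(b)=w_0\lambda+\alpha_i-\alpha_j$. In that case the left hand side is, by \eqref{commute}, the coefficient of $e_i\low$ in $e_jv_N(b)$. If $j\ne i$, then $\gamma_N(b)$ is not a weight of $V(\lambda)$, so $v_N(b)=0$. If $j=i$, we apply Lemma \ref{span}(2).
\end{proof}

In the next two proofs we use \eqref{rel} with $j=i_k$. The index $l$ runs over the positions carrying this letter, and all exponents are computed from \eqref{shift}.

\begin{proposition}\label{binomial}
Suppose that the maximum $r$ of $|d_k(a)|$ over all trails and all positions is at least $2$. Then there are a position $k$ with $k^+\le N$, an integer $h\ge r$ and a trail $a$ such that
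$$m\big(a+s(\epsilon_{k^+}-\epsilon_k)\big)=\binom hs\,m(a)\qquad\text{for }0\le s\le h.$$
\end{proposition}

\begin{proof}
We first find a trail and a position $k$ with $d_k-d_{k^+}\ge r$. Every vector $b$ used below has $d(b)\neq0$, so the right hand side of \eqref{rel} is zero.

Suppose that $d_k(a)=r$ for some trail $a$. For $l<k$ we have $d_k(a+\epsilon_k-\epsilon_l)=r+1$, so these vectors are not trails. If $k^+=N+1$, then \eqref{rel} for $b=a+\epsilon_k$ therefore gives $r\,m(a)=0$, which is false. Hence $k^+\le N$. Among the trails with $d_k=r$ choose $a$ with $d_{k^+}(a)$ minimal, and put $b=a+\epsilon_{k^+}$. For $l\le k$ the vector $b-\epsilon_l$ has $d_k>r$. For $l>k^+$ it has $d_k=r$ and $d_{k^+}=d_{k^+}(a)-1$. None of these is a trail, so \eqref{rel} gives $d_{k^+}(a)=0$.

Suppose instead that $d_k(a)=-r$. For $l>k$ we have $d_k(a+\epsilon_k-\epsilon_l)=-r-1$, and as before this forces $k^-\ge1$. Among the trails with $d_k=-r$ choose $a$ with $d_{k^-}(a)$ maximal, and put $b=a+\epsilon_{k^-}$. For $l\ge k$ the vector $b-\epsilon_l$ has $d_k<-r$. For $l<k^-$ it has $d_k=-r$ and $d_{k^-}=d_{k^-}(a)+1$. So \eqref{rel} gives $d_{k^-}(a)=0$, and we replace $k$ by $k^-$.

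For this position $k$, let $h\ge r$ be the maximum of $d_k-d_{k^+}$ over all trails. Consider the line in direction $\epsilon_{k^+}-\epsilon_k$ through a trail attaining $h$. Its lattice points are vectors $a^s$, $s\in\Z$, with $d_k(a^s)=s$ and $d_{k^+}(a^s)=s-h$. Put
$$b=a^s+\epsilon_k=a^{s-1}+\epsilon_{k^+}.$$
The difference $d_k-d_{k^+}$ equals $h+1$ at $b$, and also at $b-\epsilon_l$ for every $l\notin\{k,k^+\}$. So \eqref{rel} has only two terms and reads
$$s\,m(a^s)=(h-s+1)\,m(a^{s-1}).$$
Hence $m(a^s)=0$ for $s<0$, and $m(a^s)=\binom hs m(a^0)$ for $s\ge0$. Since the line contains a trail, $m(a^0)\ne0$.
\end{proof}

\begin{proposition}\label{coeffone}
If $\pot$ is multiplicity-free, then $m(a)=1$ for all trails $a$.
\end{proposition}

\begin{proof}
Let $a$ be a trail. Since $\sum_kd_k(a)\beta_k=\alpha$, we have $d_k(a)=1$ for some $k$. Consider \eqref{rel} for $b=a+\epsilon_k$. The term $l=k$ is $m(a)$. The terms $l<k$ vanish because $d_k(b-\epsilon_l)=2$.

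For $l>k$ we have $d_l(b-\epsilon_l)=d_l(a)-1$. So a non-zero term has $d_l(a)=0$ and equals $-m(b-\epsilon_l)$. There is at most one such term, since two positions $l<l'$ would give a trail $b-\epsilon_{l'}$ with $d_l=-2$.

If there is none, then $m(a)$ is the right hand side of \eqref{rel}, so $m(a)=1$. If there is one, then $d_l(b)=-2$, so $m(a)=m(a+\epsilon_k-\epsilon_l)$. The latter trail is lexicographically larger than $a$, and we conclude by descending induction.
\end{proof}

\section{Proof of the criterion for non-redundancy}\label{secproof}

\subsection{Cuspidal forms}
Fix $k\ge k_0$. Then $\rho_k=\nu_k-\mu_k=-w_{(k)}^{-1}\alpha$ is a positive root. We define a linear form on $U(\n)$, concentrated in weight $\rho_k$, by
$$\phi_k(u)=\langle uv_{\mu_k},v_{\nu_k}\rangle.$$
Let $\vartheta$ be the linear function on the root lattice with value $0$ on $\alpha$ and value $1$ on the other simple roots. Put $\theta_k=\vartheta\circ w_{(k)}$. Then $\theta_k(\rho_k)=0$. For every other positive root $\zeta$, the number $\theta_k(\zeta)$ is non-zero and has the sign of the root $w_{(k)}\zeta$.

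We call a linear form $\psi$ on $U(\n)_{\rho_k}$ \emph{cuspidal} if $\psi(u'u)=0$ whenever $u$ and $u'$ are homogeneous of non-zero weights and $\theta_k(\wt u)\ge0$. The name and the next lemma are modelled on cuspidal modules over quiver Hecke algebras, see \cite{TW}.

\begin{lemma}\label{cuspidal}
The form $\phi_k$ is cuspidal and $\phi_k(e_{\rho_k})\ne0$. Every cuspidal form is a multiple of $\phi_k$.
\end{lemma}

\begin{proof}
If $uv_{\mu_k}\ne0$, then $\lambda+w_{(k)}\wt u$ is a weight of $V(\lambda)$. Hence $\theta_k(\wt u)\le0$, with equality only if $\wt u$ is an integer multiple of $\rho_k$. So $\phi_k$ is cuspidal. We have $\phi_k(e_{\rho_k})\neq0$ because $\mu_k(\rho_k^\vee)=-1$.

Take a PBW basis in which $\theta_k$ increases weakly from left to right. In a basis element of weight $\rho_k$ with at least two factors, the last factor has $\theta_k\ge0$. Thus a cuspidal form is determined by its value on $e_{\rho_k}$.
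\end{proof}

\subsection{Homogeneous forms}
Let $\mathcal J\subset U(\n)$ be the two-sided ideal generated by the squares $e_j^2$, $j\in I$. We consider the condition
\begin{enumerate}
\item[(H)] $\phi_k(\mathcal J)=0$ for all $k\ge k_0$.
\end{enumerate}

\begin{proposition}\label{bH}
If $\pot$ is multiplicity-free, then \textup{(H)} holds.
\end{proposition}

\begin{proof}
Suppose that $\phi_k(\mathcal J)\ne0$. Then $e_j^2U(\n)v_{\mu_k}$ pairs non-trivially with $U(\n^-)v_{\nu_k}$ for some $j$. By Lemma \ref{span}(3) and Lemma \ref{cospan} there is $b\in\Z^N$ with $d_l(b)\ge0$ for all $l\le k$ and
$$\langle e_j^2v_k(b),v'_k(b)\rangle\ne0.$$
Applying \eqref{commute} twice, we find positions $l\le l'\le k$ with letter $j$ such that $a=b-\epsilon_l-\epsilon_{l'}$ is a trail. By \eqref{shift} we have $d_{l'}(a)\ge d_{l'}(b)+2\ge2$.
\end{proof}

\begin{proposition}\label{Ha}
If \textup{(H)} holds, then no monomial of $\pot$ is redundant.
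\end{proposition}

\begin{proof}
Fix $k\ge k_0$. For a word $\mathbf u$ in the alphabet $I$, let $e_{\mathbf u}$ be the corresponding product of Chevalley generators. Choose a word with $\phi_k(e_{\mathbf u})\ne0$. Let $K$ be its class under swaps of neighbouring letters $j,l$ with $c_{j,l}=0$. We claim that $K$ is the set of all words on which $\phi_k$ is non-zero.

All words in $K$ give the same element of $U(\n)$. By (H), none of them contains a factor $jj$. None contains a factor $jlj$ with $c_{j,l}=-1$ either, because then $2e_je_le_j=e_j^2e_l+e_le_j^2\in\mathcal J$. Every term of a Serre relation with $c_{j,l}<0$ contains a factor of one of these two kinds. So the indicator function of $K$ vanishes on the Serre ideal and defines a linear form $\psi$ on $U(\n)_{\rho_k}$. It vanishes on every word on which $\phi_k$ vanishes, so it is cuspidal. By Lemma \ref{cuspidal} it is proportional to $\phi_k$, and the claim follows.

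Next we show that two trails $a,a'$ never satisfy
\begin{equation}\label{gap}
\gamma_k(a')-\gamma_k(a)=n\alpha_j\qquad\text{with }n\ge2.
\end{equation}
By Lemmas \ref{span} and \ref{cospan}, both $\gamma_k(a)-\mu_k$ and $\gamma_k(a')-\mu_k$ are weights of right factors of words in $K$. Consider the heap of $\mathbf u$. This is the partial order on its positions generated by the left-to-right order on pairs of equal or adjacent letters. The words in $K$ are its linear extensions, and their right factors correspond to its upper sets. The positions carrying a given letter form a chain. So \eqref{gap} gives upper sets $E\subset E'$ such that $E'\setminus E$ consists of $n$ positions with letter $j$. Listing first the complement of $E'$, then $E'\setminus E$ and then $E$, we get a word in $K$ with a factor $jj$. This is impossible.

For $k<k_0$, \eqref{gap} is impossible by Lemma \ref{cospan}.

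Now suppose that $x^{d(a)}$ is redundant. By Proposition \ref{vertex}, the trail $a$ is a convex combination, with positive coefficients, of other trails. Let $k$ be the first position at which these do not all agree with $a$. The integer $a_k$ then lies strictly between the $k$-th entries of two of them. These two trails have the same $\gamma_{k-1}$, so they satisfy \eqref{gap}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{bH} and \ref{Ha}, (b) implies (H) and (H) implies (a). By Proposition \ref{coeffone}, (b) implies (c). If (b) fails, Proposition \ref{binomial} gives three trails on a line, and two trails whose coefficients have ratio $h\ge2$. So (a) and (c) both fail.
\end{proof}

The proof shows that (H) is equivalent to the conditions of Theorem \ref{main}.

\section{Proof of the criterion in terms of roots}\label{secpattern}

For the rest of the paper $\g$ is simply laced. Let $\mathcal Q$ be the $\n$-submodule of $\n\otimes\n$ generated by the tensors $e_j\otimes e_j$. It consists of symmetric tensors. The multiplication map into $U(\n)$ is injective on symmetric tensors and equivariant for the adjoint action. We use it to view $\mathcal Q$ as a subspace of $\mathcal J$. This subspace generates the ideal $\mathcal J$.

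\begin{lemma}\label{top}
We have $\phi_k(\mathcal J)=0$ if and only if $\phi_k(\mathcal Q_{\rho_k})=0$.
\end{lemma}

\begin{proof}
One direction is clear. Suppose that $\phi_k(\mathcal J)\ne0$. Choose a homogeneous $q\in\mathcal Q$ of maximal height such that $\phi_k(u'qu)\ne0$ for some monomials $u,u'$. By maximality, $\phi_k$ vanishes on the ideal generated by the commutators $[e_j,q]$. Hence
$$\phi_k(q\,u'u)=\phi_k(u'u\,q)\ne0.$$
If $u'u$ had non-zero weight, cuspidality would make $\theta_k$ negative on both $\wt(u'u)$ and $\wt q$. These weights add up to $\rho_k$, so this is impossible. Thus $\phi_k(q)\ne0$.
\end{proof}

We now compute $\mathcal Q_\rho$ for a positive root $\rho$. Let $Z(\rho)$ be the set of $\zeta\in\Delta^+$ such that $\bar\zeta=\rho-\zeta$ lies in $\Delta^+$. For such $\zeta$ we have $(\zeta,\rho)=1$. Write $[e_\zeta,e_{\bar\zeta}]=N_\zeta e_\rho$ and put
$$\sigma_\zeta=N_\zeta^{-1}(e_\zeta\otimes e_{\bar\zeta}+e_{\bar\zeta}\otimes e_\zeta),\qquad\text{so that}\qquad\sigma_{\bar\zeta}=-\sigma_\zeta.$$
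A \emph{frame} of $\rho$ is a set $F$ of four pairwise orthogonal elements of $Z(\rho)$. Its elements add up to $2\rho$, because the difference has square length $8-16+8=0$. The set $\bar F=\{\bar\zeta\mid\zeta\in F\}$ is again a frame. We put $\sigma_F=\sum_{\zeta\in F}\sigma_\zeta$.

\begin{lemma}\label{frames}
The space $\mathcal Q_\rho$ is spanned by the elements $\sigma_F$, where $F$ runs over the frames of $\rho$.
\end{lemma}

\begin{proof}
Let $\Omega=\sum_r\operatorname{ad}z_r\otimes\operatorname{ad}z^r$, where $(z_r)$ and $(z^r)$ are dual bases of $\g$. This operator commutes with the action of $\g$ and multiplies $e_j\otimes e_j$ by $2$. So it acts by $2$ on $\mathcal Q$. The component of $\Omega\sigma_\zeta$ in $\mathfrak h\otimes\g_\rho$ is $(\bar\zeta^\vee-\zeta^\vee)\otimes e_\rho$. Therefore
\begin{equation}\label{casimir}
\sum_\zeta r_\zeta\sigma_\zeta\in\mathcal Q\quad\Longrightarrow\quad\sum_\zeta r_\zeta(2\zeta-\rho)=0.
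\end{equation}
If the sum runs over a frame $F$, pairing with $\xi\in F$ gives $4r_\xi=\sum_\zeta r_\zeta$. So an element of $\mathcal Q$ in the span of $\{\sigma_\zeta\mid\zeta\in F\}$ is a multiple of $\sigma_F$.

We show that $\sigma_F\in\mathcal Q$ for every frame $F=\{\zeta_1,\dots,\zeta_4\}$. If $\eta$ and $\eta+\alpha_j$ are positive roots, then $e_j^2(e_\eta\otimes e_\eta)=2[e_j,e_\eta]\otimes[e_j,e_\eta]$. By induction, $e_\eta\otimes e_\eta\in\mathcal Q$ for all $\eta\in\Delta^+$. Since $\sigma_{\bar F}=-\sigma_F$, we may assume that $\zeta_4$ has minimal height in $F\cup\bar F$. Then $\xi_p=\bar\zeta_p-\zeta_4$, for $p=1,2,3$, are pairwise orthogonal positive roots with $(\xi_p,\zeta_4)=-1$. Hence
$$e_{\xi_1}e_{\xi_2}e_{\xi_3}(e_{\zeta_4}\otimes e_{\zeta_4})\in\mathcal Q$$
is a non-zero combination of $\sigma_{\zeta_1},\dots,\sigma_{\zeta_4}$. So it is a non-zero multiple of $\sigma_F$.

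For the other inclusion we use induction on the height of $\rho$. The space $\mathcal Q_\rho$ is the sum over $j\in I$ of the spaces $e_j\mathcal Q_\kappa$ with $\kappa=\rho-\alpha_j$. If $\mathcal Q_\kappa\ne0$, then $\kappa$ is a sum of two positive roots. Each of them has inner product at least $-1$ with $\alpha_j$. As $(\kappa,\alpha_j)=(\rho,\alpha_j)-2$ and $\rho\neq\alpha_j$, we get $(\rho,\alpha_j)\in\{0,1\}$.

Suppose that $(\rho,\alpha_j)=1$. Then $\kappa=s_j\rho$ is a root, and by induction $\mathcal Q_\kappa$ is spanned by elements $\sigma_F$. For $\zeta\in Z(\kappa)$, the inner products of $\zeta$ and $\kappa-\zeta$ with $\alpha_j$ are $-1$ and $0$ in some order. So $s_j\zeta\in Z(\rho)$, and $e_j\sigma_\zeta$ is a multiple of $\sigma_{s_j\zeta}$. By the first paragraph, $e_j\sigma_F$ is a multiple of $\sigma_{s_jF}$.

Suppose that $(\rho,\alpha_j)=0$, so that $(\kappa,\kappa)=4$. Let $\Xi$ be the set of $\xi\in\Delta^+$ such that $\xi'=\kappa-\xi$ lies in $\Delta^+$. For $\xi\in\Xi$ we have $(\xi,\xi')=0$ and $(\xi,\alpha_j)=-1$. Thus $\xi\in Z(\rho)$ with $\bar\xi=\xi'+\alpha_j$. For $\zeta\in\Xi\setminus\{\xi,\xi'\}$, the equation $(\zeta,\kappa)=2$ forces $(\zeta,\xi)=(\zeta,\xi')=1$.

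Every element of $e_j\mathcal Q_\kappa$ has the form $\sum_{\xi\in\Xi}r_\xi\sigma_\xi$. Pairing \eqref{casimir} with $\xi-\xi'$ gives $r_\xi=r_{\xi'}$. Pairing it with $\alpha_j$ gives $\sum_\xi r_\xi=0$. So the element is a combination of the expressions
$$\sigma_\xi+\sigma_{\xi'}-\sigma_\zeta-\sigma_{\zeta'},\qquad\zeta\in\Xi\setminus\{\xi,\xi'\}.$$
Each of them equals $\sigma_F$ for the frame $F=\{\xi,\xi',\rho-\zeta,\rho-\zeta'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pattern}]
Let $\zeta\in Z(\rho_k)$. If $\theta_k(\zeta)>0$, then $\phi_k(e_{\bar\zeta}e_\zeta)=0$, and therefore $\phi_k(\sigma_\zeta)=\phi_k(e_{\rho_k})$. Passing from $\zeta$ to $\bar\zeta$ changes the signs of both $\theta_k(\zeta)$ and $\sigma_\zeta$. Hence
$$\phi_k(\sigma_F)=\phi_k(e_{\rho_k})\sum_{\zeta\in F}\operatorname{sgn}\theta_k(\zeta).$$
The four signs are not all equal, because $\sum_{\zeta\in F}\theta_k(\zeta)=0$. We may replace $F$ by $\bar F$. So Lemmas \ref{top} and \ref{frames} show that (H) fails if and only if, for some $k\ge k_0$, there is a frame of $\rho_k$ of which exactly three elements are sent to positive roots by $w_{(k)}$.

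Let $\zeta_1,\zeta_2,\zeta_3$ be three such elements and put $\eta_p=w_{(k)}\zeta_p$. Then $\alpha+\eta_p=-w_{(k)}\bar\zeta_p$ is a root. By \eqref{inversions} we have $\alpha+\eta_p\le_\ii\beta_k<_\ii\eta_q$ for all $p,q$. So we have found a $D_4$-pattern.

Conversely, let $\eta_1,\eta_2,\eta_3$ be a $D_4$-pattern. Then $\eta_4=\alpha+\eta_1+\eta_2+\eta_3$ and $\alpha+\eta_4$ are roots. We claim that
\begin{equation}\label{four}
\alpha+\eta_p<_\ii\eta_q\qquad\text{for all }p,q\in\{1,2,3,4\}.
\end{equation}
Let $\{p,q,r\}=\{1,2,3\}$. Convexity gives
$$\alpha<_\ii\alpha+\eta_p<_\ii\alpha+\eta_p+\eta_q<_\ii\eta_q.$$
The root $\eta_4$ is the sum of $\alpha+\eta_p+\eta_q$ and $\eta_r$. Both come after $\alpha+\eta_p$, hence so does $\eta_4$. In particular $\alpha<_\ii\eta_4$, which gives $\alpha+\eta_4<_\ii\eta_4$. The root $\alpha+\eta_4$ is the sum of $\alpha+\eta_p+\eta_q$ and $\alpha+\eta_r$. Both come before $\eta_q$, hence so does $\alpha+\eta_4$. This proves \eqref{four}.

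Let $\beta_k$ be the last of the four roots $\alpha+\eta_p$. Then $k>k_0$. The roots $\eta_1$, $\eta_2$, $\eta_3$ and $-(\alpha+\eta_4)$ are pairwise orthogonal, and exactly three of them are positive. By \eqref{inversions} and \eqref{four}, their images under $w_{(k)}^{-1}$ lie in $Z(\rho_k)$. They form a frame of the required kind, so (H) fails.
\end{proof}

\section{Examples without multiplicities}

\subsection{Minuscule weights}
The ``if'' part of the next statement is due to \cite[Section 6]{KS}.

\begin{corollary}\label{minuscule}
The inequalities given by $\pot$ are non-redundant for every reduced word $\ii$ if and only if $\omega_i$ is minuscule.
\end{corollary}

\begin{proof}
The weight $\omega_i$ is minuscule if and only if $\alpha=\alpha_{i^*}$ has coefficient at most $1$ in every root. A $D_4$-pattern produces the root $2\alpha+\eta_1+\eta_2+\eta_3$, so there is none in this case.

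Suppose that $\omega_i$ is not minuscule. Let $\Delta_J$ and $W_J$ be the root system and the Weyl group of $J=I\setminus\{i^*\}$. A root $\xi$ with $\alpha$-coefficient $1$ which is antidominant for $J$ satisfies $2=(\xi,\xi)\le(\xi,\alpha)$, so it equals $\alpha$. Hence the roots with $\alpha$-coefficient $1$ form one $W_J$-orbit. Subtracting $\alpha$ from a root of minimal height with $\alpha$-coefficient $2$ gives a root $\xi$ in this orbit with $(\xi,\alpha)=-1$.

Take a maximal family of pairwise orthogonal roots $\eta_1,\dots,\eta_r\in\Delta_J$ with $(\eta_p,\alpha)=-1$ and $(\eta_p,\xi)=1$. These roots are positive. Put $\xi'=\alpha+\eta_1+\dots+\eta_r$, and suppose that $\xi'\ne\xi$. Distinct points of a $W_J$-orbit do not lie in a common closed chamber. So some $\eta\in\Delta_J$ has $(\eta,\xi')=-1$ and $(\eta,\xi)=1$. We have $\eta\neq\pm\eta_p$, since $(\eta_p,\xi')=(\eta_p,\xi)=1$. Moreover, $(\eta_p+\eta,\xi)=(\eta_p-\eta,\xi')=2$ and $\xi,\xi'\notin\Delta_J$, so $\eta_p\pm\eta$ are not roots. Thus $\eta$ is orthogonal to all $\eta_p$ and $(\eta,\alpha)=-1$, contradicting maximality.

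Therefore $\xi'=\xi$, and $(\xi,\alpha)=-1$ gives $r=3$. The roots $\eta_1,\eta_2,\eta_3$ form a $D_4$-pattern for every word in whose order the positive roots of $\Delta_J$ come last.
\end{proof}

\subsection{Chains of Levi subalgebras}
Choose an enumeration $I=\{j_1,\dots,j_n\}$, and let $\Delta^+_r$ be the set of positive roots supported on $\{j_1,\dots,j_r\}$.

\begin{corollary}\label{chains}
Suppose that, for every $r$, the set $\Delta_r^+$ is an initial segment of $<_\ii$ and $\alpha_{j_r}$ has coefficient at most $2$ in each of its elements. Then every inequality in \eqref{ineq} defines a facet of $\mathcal C_\ii$.
\end{corollary}

\begin{proof}
For $\eta\in\Delta^+$ let $\ell(\eta)$ be the least $r$ with $\eta\in\Delta_r^+$. This function increases weakly along $<_\ii$. A $D_4$-pattern at a simple root $\alpha$ satisfies $\ell(\eta_p)\le\ell(\alpha+\eta_p)\le\ell(\eta_q)$ for all $p,q$. So all these numbers have the same value $r$. Then $\alpha_{j_r}$ has coefficient at least $3$ in the root $\alpha+\eta_1+\eta_2+\eta_3\in\Delta_r^+$, a contradiction.
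\end{proof}

With the bound $1$ in place of $2$ one gets the nice words of \cite{Lit}. With the bound $2$, every enumeration is allowed in type $D$. Type $E_8$, which has no nice words, is covered by a chain ending in $D_5\subset E_6\subset E_7\subset E_8$.

\subsection{Comparison with cluster coordinates}
Put $x_{N+1}=1$ and
\begin{equation}\label{Ak}
A_k=x_kx_{k^+}\prod_{k<l<k^+}x_l^{c_{i_l,i_k}}.
\end{equation}
Under the isomorphism of tori in \cite[Section 4]{KS}, the monomial $A_k$ is the inverse of the $k$-th $\mathcal X$-cluster variable. The argument of \cite[Section 5]{KS} proves (a) when $\pot$ is square-free as a polynomial in the $A_k$. This condition is not necessary.

\begin{example}\label{twonotions}
Let $\g$ be of type $D_4$ with central node $2$, and let $\ii$ begin with $(1,2,3,4,2)$. Since $\omega_1$ is minuscule, $\varsigma_{\ii,1}$ is multiplicity-free and has no redundant monomial. By Lemma \ref{cospan} it contains the monomial $x_1$. Comparing the exponents of $x_1,\dots,x_5$ gives
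$$x_1=A_1A_2A_3A_4A_5^2\prod_{k>5}A_k^{u_k}$$
for some integers $u_k$. So $\varsigma_{\ii,1}$ is not square-free in the cluster coordinates.
\end{example}

\section{Facets in the presence of multiplicities}

\subsection{Adapted words}
Let $Q$ be an orientation of the Dynkin diagram. In this section $\ii$ is \emph{adapted} to $Q$: each $i_k$ is a sink of the quiver obtained from $Q$ by successively reversing the arrows at $i_1,\dots,i_{k-1}$. Let $M_k$ be the indecomposable complex representation of $Q$ with dimension vector $\beta_k$. We use the following standard facts (see \cite{ARS,Be}).
\begin{itemize}
\item $\Hom(M_l,M_k)=0$ for $l>k$.
\item The Auslander--Reiten quiver has an arrow $p\to k$ if and only if $c_{i_p,i_k}=-1$ and $k^-<p<k$. For such letters the last condition is equivalent to $p<k<p^+$.
\item $M_k$ is projective if $k^-=0$, and $\tau M_k=M_{k^-}$ otherwise.
\item If $k^+=N+1$, then $M_k$ is the injective hull of the simple representation at $i_k^*$.
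\end{itemize}
For $d,d'\in\Z^N$ we put
$$[d,d']=\sum_{k,l}d_kd'_l\dim\Hom(M_k,M_l).$$

\begin{theorem}\label{adapted}
Let $x^d$ be a monomial of $\pot$ with coefficient $m$. Then $[d,d]\le1$ and $m\ge2-[d,d]$. The following are equivalent.
\begin{enumerate}
\item $x^d$ defines a facet of $\mathcal C_\ii$.
\item $m=1$.
\item $[d,d]=1$.
\end{enumerate}
If these conditions fail, then $d$ is the midpoint of two other exponent vectors of $\pot$.
\end{theorem}

We work with covariant linear functors from representations of $Q$ to finite dimensional vector spaces. They are the modules over the Auslander algebra, which has global dimension at most $2$. For such a functor $F$ put $F_k=F(M_k)$, $F_0=F_{N+1}=0$ and $\udim F=(\dim F_k)_k$. The indecomposable projectives are $P_l=\Hom(M_l,-)$, and Auslander--Reiten theory gives exact sequences
\begin{equation}\label{mesh}
0\to(P_l)_{k^-}\to\bigoplus_{p\to k}(P_l)_p\to(P_l)_k\to\C^{\delta_{k,l}}\to0.
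\end{equation}
Define an automorphism $\delta$ of $\Z^N$ by
$$\delta(u)_k=u_k+u_{k^-}-\sum_{p\to k}u_p\qquad(u_0=0).$$
Then $x^{\delta(\epsilon_k)}=A_k$. By \eqref{mesh} we have $\delta(\udim P_l)=\epsilon_l$. Since the projectives span the Grothendieck group, it follows that
\begin{equation}\label{euler}
\sum_r(-1)^r\dim\Ext^r(F,F')=[\delta(\udim F'),\delta(\udim F)].
\end{equation}

Let $H=P_{k_0}$, and let $z$ be the last position with $i_z=i$. The representation $M_{k_0}$ is simple with injective hull $M_z$. So $H_z=\C$, and $H_k=0$ for all other $k$ with $k^+=N+1$. A non-zero element of $H_k$ is a monomorphism, so some morphism $M_k\to M_z$ sends it to a non-zero element of $H_z$. In particular $H_p=0$ for $p>z$, and every non-zero subfunctor $U\subset H$ has $U_z=H_z$. We denote by $\Gr_u(H)$ the projective variety of subfunctors with dimension vector $u$.

\subsection{A formula for the potential}
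Labardini-Fragoso and de Laporte \cite{LL} express the potential through projective modules over a Jacobian algebra. We need the analogous formula for $H$, and we derive it from Proposition \ref{relation}. With $t_k$ as in \eqref{tk}, consider the derivations
$$\partial_j=\sum_{k:\ i_k=j}t_kx_k\frac{\partial}{\partial x_k}\qquad(j\in I).$$
Since $t_kx^{d(a)}=x^{d(a+\epsilon_k)}$, Proposition \ref{relation} says that $\partial_j\pot=\delta_{i,j}$.

\begin{lemma}\label{unique}
A Laurent polynomial killed by all $\partial_j$ is constant.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sectrails} for an arbitrary dominant weight $\lambda$. For $v\in V(\lambda)$ put $g_v=\sum_a\langle v_N(a),v\rangle x^{d(a)}$. By \eqref{commute} we have $\partial_jg_v=g_{f_jv}$. By Lemma \ref{span}(2),
$$g_v=\langle\low,\low\rangle\,\frac{\langle yv_\lambda,v\rangle}{\langle yv_\lambda,\low\rangle}$$
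with $y$ as in \eqref{tk}. As $\lambda$ and $v$ vary, these quotients generate the function field of the flag variety $G/B$, and the map $x\mapsto yB$ is birational. The denominator is unchanged when $y$ is multiplied on the left by $\exp(se_j)$. So $\partial_j$ is the vector field on $G/B$ given by the action of $e_j$. The group $\exp\n$ has a dense orbit on $G/B$, and the claim follows.
\end{proof}

\begin{proposition}\label{formula}
Let $\chi$ denote the Euler characteristic. Then
$$1+\pot=\sum_u\chi(\Gr_u(H))\,x^{\delta(u)}.$$
\end{proposition}

\begin{proof}
Both sides have constant term $1$. By Lemma \ref{unique} it suffices to show that $\partial_j$ sends the right hand side to $\delta_{i,j}$.

Fix $j$, and map each subfunctor $U$ to the family of the spaces $U_p$ with $i_p\ne j$. Euler characteristics can be computed by integrating along the fibres of this map. Consider a non-empty fibre. For $i_k=j$, let $L_k\subset H_k$ be the image of $\bigoplus_{p\to k}U_p$, and let $L'_k\subset H_k$ be the preimage of $\bigoplus_{k\to p}U_p$. The fibre consists of all choices of subspaces $L_k\subset U_k\subset L'_k$. Put $n_k=\dim L'_k/L_k$, $n_0=0$ and $L'_0=0$. By \eqref{mesh},
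$$\sum_{p\to k}\dim U_p=\dim L'_{k^-}+\dim L_k.$$
So for the smallest member of the fibre the exponent of $x_k$ is $-n_{k^-}$. The fibre therefore contributes
$$\prod_{k:\ i_k=j}\big(x_{k^+}^{-1}(1+A_k)\big)^{n_k},$$
multiplied by a monomial in the variables $x_p$ with $i_p\ne j$. If $k^+\le N$, then $t_kA_k=t_{k^+}$, and hence $\partial_j\big(x_{k^+}^{-1}(1+A_k)\big)=0$.

If the fibre does not contain $U=0$, then all its members have $U_z=H_z$. So $n_k=0$ for the last position $k$ with letter $j$, and $\partial_j$ kills the contribution. The fibre containing $U=0$ contributes $1$ if $j\neq i$, and $1+A_z$ if $j=i$. Finally, $\partial_iA_z=t_zA_z=1$.
\end{proof}

\subsection{Proof of Theorem \ref{adapted}}

\begin{lemma}\label{hom}
Let $U,U'$ be non-zero subfunctors of $H$, and put $d=\delta(\udim U)$ and $d'=\delta(\udim U')$. Then $\Ext^r(U,H/U')=0$ for $r\ge1$, and
$$\dim\Hom(U,H/U')=1-[d',d].$$
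\end{lemma}

\begin{proof}
The simple functor $T_k$ has the projective resolution
$$0\to P_{k^+}\to\bigoplus_{k\to p}P_p\to P_k\to T_k\to0,$$
where $P_{N+1}=0$. So $\Ext^*(T_k,H)$ is the cohomology of the complex $H_k\to\bigoplus_{k\to p}H_p\to H_{k^+}$. Suppose that $H_k\ne0$, so that $k\ge k_0$. If $k\ne z$, then $k_0<k^+\le N$, and the complex is acyclic by \eqref{mesh}. If $k=z$, the complex is $\C$ in degree $0$. By induction on the length, $\Ext^r(U,H)=0$ for $r\ge1$ and $\dim\Hom(U,H)=\dim U_z=1$.

As a subfunctor of a projective, $U$ has projective dimension at most $1$. So $\Ext^1(U,H/U')$ is a quotient of $\Ext^1(U,H)=0$, and the higher groups vanish. The formula for the dimension follows from \eqref{euler}.
\end{proof}

The next proof uses the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}, in the way it is applied to quiver varieties in \cite{N} and to quiver Grassmannians in \cite{CEFR}.

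\begin{lemma}\label{smooth}
Let $u\ne0$ and $d=\delta(u)$, and suppose that $Y=\Gr_u(H)$ is non-empty. Then $Y$ is smooth of pure dimension $D=1-[d,d]$, and $\chi(Y)\ge D+1$. If $D=0$, then $Y$ is a point.
\end{lemma}

\begin{proof}
The tangent space at $U$ is $\Hom(U,H/U)$, and the obstructions lie in $\Ext^1(U,H/U)$. So Lemma \ref{hom} gives smoothness and the dimension.

Let $\mathcal U_k$ be the tautological bundles on $Y$. A finite projective bimodule resolution of the Auslander algebra gives a finite complex of vector bundles on $Y\times Y$. Its terms are sums of bundles $\mathcal U_k^\vee\boxtimes(H_l/\mathcal U_l)$, and its fibre at $(U,U')$ computes $\Ext^*(U,H/U')$. By Lemma \ref{hom} it resolves a vector bundle $\mathcal E$ of rank $D$ with fibres $\Hom(U,H/U')$. Hence $c_D(\mathcal E)$ is a sum of external products of classes of even degree.

The compositions $U\to H\to H/U'$ define a section of $\mathcal E$ whose zero set is the diagonal. For $D=0$ this shows that $Y$ is a point. In general the diagonal has codimension $D$, so $c_D(\mathcal E)$ is a combination, with positive coefficients, of the diagonals of all components of $Y$. As a correspondence it therefore acts invertibly on $H^*(Y,\mathbb Q)$. By the previous paragraph it kills the classes of odd degree. So the odd cohomology vanishes. The powers of an ample class then give $\chi(Y)\ge D+1$.
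\end{proof}

\begin{proof}[Proof of Theorem \ref{adapted}]
By Proposition \ref{formula} and Lemma \ref{smooth}, the exponent vectors of $\pot$ are exactly the vectors $\delta(\udim U)$ with $0\ne U\subset H$. Let $d=\delta(\udim U)$. Lemma \ref{smooth} gives $[d,d]\le1$ and $m\ge2-[d,d]$.

Suppose that $[d,d]=1$. Then the Grassmannian is a point, so $m=1$. Let $d'=\delta(\udim U')$ be another exponent vector. One of $U$ and $U'$ is not contained in the other, so one of the spaces $\Hom(U,H/U')$ and $\Hom(U',H/U)$ is non-zero. By Lemma \ref{hom},
$$[d,d']+[d',d]<2=[d,d]+[d,d].$$
So the linear form $[d,\cdot\,]+[\,\cdot,d]$ attains its maximum on the Newton polytope only at $d$. By Proposition \ref{vertex}, $x^d$ defines a facet. This step is analogous to Fei's criterion for acyclic quivers \cite{F}.

Suppose that $[d,d]<1$. Then $m\ge2$, and there is a subfunctor $U'\ne U$ with the same dimension vector as $U$. The subfunctors $U\cap U'$ and $U+U'$ both contain $H_z$, so they are non-zero. Their dimension vectors are different and have average $\udim U$. So $d$ is the midpoint of two other exponent vectors, and $x^d$ is redundant.
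\end{proof}

\begin{example}
In type $D_4$ with central node $2$, let $\ii$ consist of three copies of $(2,1,3,4)$ and let $i=2$. This word gives the seed drawn in \cite[Section 7]{KS}. The roots $\alpha_1,\alpha_3,\alpha_4$ come last in the convex order and form a $D_4$-pattern at $\alpha_2$. The monomial with coefficient $2$ found in \cite{KS} is $A_5A_6A_7A_8A_9=x_5/x_9$. Its exponent vector has $[d,d]=2-\dim\Hom(M_5,M_9)=0$, and the corresponding Grassmannian is a projective line.
\end{example}

\end{document}
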